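\documentclass[10pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath, amsthm, amssymb, mathrsfs}
\usepackage[colorlinks]{hyperref}

\newcommand{\FF}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\orb}{\mathcal O}
\newcommand{\uc}{\mathscr C}
\newcommand{\HH}{\mathbb H}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\del}{\partial}
\newcommand{\ssm}{\smallsetminus}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\stab}{stab}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[A short proof of transverse finiteness]{A short proof of the Transverse Finiteness Theorem via the Cannon--Thurston map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Landry and Taylor, conjectured by Mosher: up to orbit equivalence, only finitely many pseudo-Anosov flows are almost transverse to a given finite depth foliation of a closed, oriented, atoroidal $3$--manifold. We cut the manifold into products along finitely many leaves and then glue it back together one leaf at a time. Uniform continuity of the Cannon--Thurston map shows that each gluing leaves finitely many possibilities for the circle at infinity of the flow. The same argument recovers their uniqueness theorem for flows without perfect fits.
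\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Taut foliations and pseudo-Anosov flows have been studied together since the work of Thurston and Fried on $3$--manifolds that fiber over the circle. A fibration of a hyperbolic manifold has exactly one transverse pseudo-Anosov flow, up to orbit equivalence. Other foliations can have several, and this paper concerns how many.

\subsection{Motivation}
Let $M$ be a closed, connected, oriented $3$--manifold that is \emph{atoroidal}, meaning that $\pi_1(M)$ contains no $\mathbb Z^2$. A leaf $L$ of a foliation of $M$ has \emph{depth $0$} when it is compact, and \emph{depth at most $k$} when all leaves in $\ol L\ssm L$ have depth at most $k-1$. The foliation has \emph{finite depth} if there is a bound on the depths of its leaves.

Gabai constructed taut finite depth foliations on all irreducible $M$ with positive first Betti number \cite{Gab83}. A construction of Gabai and Mosher \cite{Mos96} provides such a foliation with an \emph{almost transverse} pseudo-Anosov flow, that is, one that becomes transverse after a dynamic blowup of its singular orbits. The construction involves choices, and Mosher conjectured that there are nevertheless only finitely many almost transverse flows.

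\subsection{Results}
Landry and Taylor recently proved the conjecture \cite{LT26}. Our purpose is to give a much shorter proof of their theorem.

\begin{theorem}[Transverse Finiteness Theorem]\label{th:main}
Let $\FF$ be a finite depth foliation of a closed, oriented, atoroidal $3$--manifold $M$. The pseudo-Anosov flows almost transverse to $\FF$ fall into finitely many orbit equivalence classes.
\end{theorem}

Their rigidity theorem for flows comes out of the same argument.

\begin{theorem}[No perfect fits]\label{th:npf}
If one of the flows in Theorem~\ref{th:main} has no perfect fits, then all of them are orbit equivalent.
\end{theorem}

As in \cite{BFM}, an orbit equivalence is a homeomorphism taking orbits to orbits. Theorem~\ref{th:main} is unaffected if it must also preserve their direction and be isotopic to the identity, since $M$ will be hyperbolic and so has finite mapping class group.

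\subsection{Gluing circles one leaf at a time}
Each leaf $\lambda$ in the universal cover $\wt M$ has an ideal circle $\del\lambda$, which does not depend on any flow. An almost transverse flow $\phi$ has an ideal circle $\del\orb$, which maps to every $\del\lambda$. For a connected union of leaves $A\subset \wt M$, let $\uc^\phi_A$ be the image of $\del\orb$ in $\prod_{\lambda\subset A}\del\lambda$. The set $\uc^\phi_{\wt M}$ determines $\phi$, so it is enough to count these subsets of a fixed space.

We cut $M$ into products along finitely many leaves. Over a product, $\uc^\phi_A$ is independent of $\phi$ (Lemma~\ref{lem:products}). When a cut is undone, the circles of the pieces fit together in only one way, except where two of them move over an arc of $\del\orb$ on which everything between them is constant. The Cannon--Thurston map shows that this happens in finitely many places up to the group action, each preserved by a nontrivial element (Lemmas~\ref{lem:common} and~\ref{lem:gaps}). There the two circles move alternately, tracing a staircase whose corners are fixed by that element. Only finitely many such staircases exist (Lemma~\ref{lem:stairs}).

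\subsection{Connections to the literature}
The closest work is \cite{LT26}, and the overall strategy is taken from there: assign circles to saturated sets, assemble them along a dual tree, control the choices by a finiteness statement for gaps, and conclude with \cite{BFM}. Lemmas~\ref{lem:products} and~\ref{lem:gaps} are versions of \cite[Corollary 3.7 and Lemma 4.9]{LT26}, with different proofs. The density observation in the first of these proofs also appears in \cite[Section 4]{LT26}. Our couples and staircases do the job of their stations and plans.

The simplifications are as follows. In \cite{LT26}, gap finiteness is derived from an analysis of core laminations and a spiraling theorem, proved with veering triangulations and a forthcoming extension of a theorem of Zung. Here it is a packing argument for triangles in a disk. Products are handled by transitivity, so no theorem on standard leaf metrics is needed. Finally, we compare two flows directly instead of reconstructing one from a distinguished section. This removes the need for reduced foliations, mapping torus components, uniquely stabilizing elements, the moving away lemmas, and minimality of the intermediate circles. We use no result proved in \cite{LT26}, and the four theorems quoted in Section~\ref{sec:background} are among the inputs to that paper as well. We do not treat its third theorem, on uniqueness among all minimal universal circles.

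Gabai and Li \cite{GL26} prove the stronger statement that a closed hyperbolic $3$--manifold has finitely many pseudo-Anosov flows; see also \cite{BTZ26, BC26}. Their proof puts the stable and unstable laminations simultaneously in normal form, and then analyzes where the carrying branched surfaces run parallel. We neither use nor recover these results.

Lemma~\ref{lem:magnify} is the familiar device of magnifying at a conical limit point. Its consequence that Cannon--Thurston fibers are finite is known; see \cite{FLT26} and, for other settings, \cite{BHLM26, CL26}. Lemma~\ref{lem:gaps} is an analogue of the theorem of Newhouse and Palis on boundary leaves of basic sets \cite{NP73}.

\section{Background}\label{sec:background}

We may assume that some pseudo-Anosov flow is almost transverse to $\FF$. Such flows and their blowups are transitive because $M$ is atoroidal \cite[Proposition 2.7]{Mos92}. So $\FF$ is taut, its compact leaves make $M$ Haken, and $M$ is hyperbolic by Thurston's theorem. Write $G=\pi_1(M)$ and $\wt M=\HH^3$. The stabilizer in $G$ of a geodesic, or of a point of $S^2_\infty$, is trivial or infinite cyclic. Fix a compact set $D\subset\HH^3$ whose translates cover $\HH^3$.

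Fix a coorientation of $\FF$. After reversing time if necessary, each almost transverse pseudo-Anosov flow has a minimal dynamic blowup, possibly trivial, that is positively transverse to $\FF$. From now on a \emph{flow} is one of these blowups. We add a superscript $\phi$ to the objects below when the flow needs to be specified.

\subsection{Flow spaces and the sphere at infinity}
The space $\orb$ of orbits of a flow in $\wt M$ is a plane \cite{FM01}. It has a natural compactification to a closed disk $\ol\orb=\orb\cup\del\orb$, on which $G$ acts preserving orientation \cite{Fen12}. Each ray in a stable or unstable leaf converges to a point of $\del\orb$, and in the absence of perfect fits, disjoint rays have different endpoints. Blowing up does not change the action on $\del\orb$. See \cite[Sections 2 and 3]{LMT} for these facts. \emph{Arcs} in $\del\orb$ will always have more than one point.

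\begin{theorem}[{Boundary rigidity; \cite[Theorem 1.5]{BFM}}]\label{th:BFM}
Two transitive pseudo-Anosov flows on $M$ are orbit equivalent if the actions of $G$ on their circles $\del\orb$ are conjugate.
\end{theorem}

\begin{theorem}[Endpoint maps; \cite{FM01, Fra15, Fen16}]\label{th:CT}
Each orbit $p\in\orb$ is a quasigeodesic, with distinct forward and backward endpoints $e^+(p),e^-(p)\in S^2_\infty$. The maps $e^\pm$ extend to continuous equivariant maps $\ol\orb\to S^2_\infty$ that agree on $\del\orb$. The map $e^+$ is constant on stable leaves, and $e^-$ is constant on unstable leaves.
\end{theorem}

For a blowup, these maps are pulled back from the underlying pseudo-Anosov flow; see also \cite{FLT26}. Their common restriction $e\colon\del\orb\to S^2_\infty$ is the \emph{Cannon--Thurston map}.

The action of $G$ on $\del\orb$ is minimal. Indeed, this holds unless the flow is an $\mathbb R$--covered Anosov flow (\cite[Section 7]{LMT}; see also \cite{BBM}), and on a hyperbolic manifold those are not quasigeodesic \cite{Fen94}. It follows that $e$ is not constant on any arc, since the set where it is locally constant is open, invariant, and not the whole circle.

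\subsection{Leaves, shadows, and monotone maps}
Greek letters $\lambda,\mu,\nu$ denote leaves of the lifted foliation $\wt\FF$. Each is a properly embedded plane that separates $\wt M$ into the points \emph{above} and \emph{below} it, and meets each transversal at most once. By compactness of $M$, each flow has a constant $r>0$ such that
\begin{equation}\label{eq:r}
\text{every leaf passing within $r$ of a point $q$ meets the orbit segment $\phi^{(-1,1)}(q)$.}
\end{equation}

The leaf space $\LL$ is a simply connected $1$--manifold, usually not Hausdorff. Two leaves, together with all the leaves that separate them, form the \emph{broken path} between them. This is a finite sequence of closed intervals in $\LL$, possibly degenerate, with the end of each nonseparated from the start of the next \cite[Section 6.20]{CD03}.

The \emph{shadow} $\Omega_A$ of a set $A\subset\wt M$ is its projection to $\orb$. A leaf $\lambda$ projects homeomorphically onto the open set $\Omega_\lambda$. Put $B_\lambda=\ol\Omega_\lambda\cap\del\orb$, and call the components of $\del\orb\ssm B_\lambda$ the \emph{complementary arcs} of $\lambda$.

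\begin{theorem}[{Shadows; \cite[Section 4]{Fen09}, \cite[Section 2]{LMT}}]\label{th:shadow}
The closure $\ol\Omega_\lambda\subset\ol\orb$ is a closed disk with interior $\Omega_\lambda$. Its boundary is obtained from $\del\orb$ by replacing each complementary arc $W$ with a line $l_W\subset\orb$ having the same endpoints. Either $l_W$ lies in a stable leaf and its orbits are below $\lambda$, or it lies in an unstable leaf and its orbits are above $\lambda$.
\end{theorem}

The leaves are quasi-isometric to $\HH^2$, and their ideal circles $\del\lambda$ form a circle bundle $E_\infty\to\LL$ with an action of $G$ \cite{CD03}. This bundle depends only on $\FF$.

\begin{theorem}[Monotone maps; \cite{LMT}]\label{th:LMT}
Each flow determines an equivariant family of surjections $\pi_\lambda\colon\del\orb\to\del\lambda$ with the following properties.
\begin{enumerate}
\item The point $\pi_\lambda(x)\in E_\infty$ depends continuously on $(\lambda,x)$.
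\item Each fiber of $\pi_\lambda$ is a point or a closed arc, and $\pi_\lambda$ is constant on a closed arc exactly when that arc meets $B_\lambda$ in a finite set.
\item If points of $\Omega_\lambda$ converge to $x\in B_\lambda$, then the corresponding points of $\lambda$ converge to $\pi_\lambda(x)$.
\end{enumerate}
\end{theorem}

Items (1) and (2) are Theorems 1.1 and 1.2 of \cite{LMT}. Item (3) comes from the construction of $\pi_\lambda$ in Section 3 there; it is spelled out in \cite[Lemma 5.1]{FLT26}.

By Theorems~\ref{th:CT} and~\ref{th:shadow}, $e$ takes the same value at the two ends of each complementary arc $W$. Define $e_\lambda\colon\del\orb\to S^2_\infty$ to equal $e$ on $B_\lambda$ and to equal this value on $W$. By (2), \emph{$e_\lambda$ is constant on each fiber of $\pi_\lambda$}.

\section{Circles of sections; general structure}

Fix a flow $\phi$. For a connected union of leaves $A\subset\wt M$, set
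\[
\pi_A=(\pi_\lambda)_{\lambda\subset A}\colon\del\orb\longrightarrow\prod_{\lambda\subset A}\del\lambda,
\qquad \uc^\phi_A=\pi_A(\del\orb).
\]
We use the product topology. The elements of $\uc^\phi_A$ are continuous sections of $E_\infty$ over the leaves of $A$, and $g\uc^\phi_A=\uc^\phi_{gA}$ for $g\in G$.

\begin{lemma}[Connected fibers]\label{lem:fibers}
Each fiber of $\pi_A$ is a point or a closed arc. In particular, $\uc_A^\phi$ is a circle.
\end{lemma}

\begin{proof}
Suppose $\pi_A(x)=\pi_A(y)$ with $x\ne y$. Each $\pi_\lambda$ with $\lambda\subset A$ collapses exactly one of the two arcs between $x$ and $y$. By continuity, collapsing a given arc is a closed condition on $\lambda$. Since $A$ is connected, the same arc is collapsed for every $\lambda\subset A$.
\end{proof}

\begin{lemma}[Sides]\label{lem:sides}
For each complementary arc $W$ of $\lambda$, there is a side of $\lambda$ such that every leaf $\mu$ on that side has $B_\mu\cap W=\emptyset$, and hence has $\pi_\mu$ constant on $\ol W$. Consequently, if $\lambda$ separates $\mu$ from $\mu'$, then any arc meeting both $B_\mu$ and $B_{\mu'}$ meets $B_\lambda$.
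\end{lemma}

\begin{proof}
The half-plane between $l_W$ and $W$ is connected and misses $\Omega_\lambda$, so all of its orbits lie on one side of $\lambda$. It therefore misses the shadows of the leaves on the other side.
\end{proof}

Identify $\del\orb$ with the unit circle, and give $S^2_\infty$ a round metric.

\begin{lemma}[Magnification]\label{lem:magnify}
There is $\eta>0$ with the following property. Let $\gamma\subset\HH^3$ be a geodesic or an orbit, let $q_n\in\gamma$ converge to an endpoint $\zeta$ of $\gamma$, and choose $g_n\in G$ with $g_nq_n\in D$. If $V\subset\del\orb$ is an arc with $\zeta\in e(V)$, then $g_nV$ has length at least $\eta$ for all large $n$.

In particular, $e$ is finite-to-one, and a nontrivial element of $G$ fixes only finitely many points of $\del\orb$.
\end{lemma}

\begin{proof}
By compactness there is $\delta>0$ such that every geodesic or orbit meeting $D$ has endpoints at least $2\delta$ apart. By uniform continuity there is $\eta>0$ such that $e$ maps arcs shorter than $\eta$ to sets of diameter less than $\delta$.

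Let $\zeta'$ be the other endpoint of $\gamma$. As $e$ is not constant on $V$, we can pick $\xi\in e(V)\ssm\{\zeta\}$. The visual angle between $\xi$ and $\zeta'$ at $q_n$ tends to $0$, so $d(g_n\xi,g_n\zeta')\to0$. Since $d(g_n\zeta,g_n\zeta')\ge2\delta$, the set $e(g_nV)$ eventually has diameter greater than $\delta$. This proves the first statement.

Any $k\geq 2$ points of a fiber $e^{-1}(\zeta)$ cut $\del\orb$ into $k$ closed arcs. Applying the first statement to these arcs and a geodesic ending at $\zeta$ gives $k\eta\le2\pi$. Finally, $e$ maps the fixed points of a nontrivial element to its two fixed points in $S^2_\infty$.
\end{proof}

\section{Pieces, products, and gaps}

\subsection{Cutting along finitely many leaves}
Choose a reference flow $\phi_0$ once and for all.

\begin{lemma}[Cutting]\label{lem:cut}
There are leaves $L_1,\dots,L_N$ of $\FF$ such that, writing $K_i=L_1\cup\dots\cup L_i$ and $K_0=\emptyset$:
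\begin{enumerate}
\item each $K_i$ is closed, and $L_i$ is properly embedded in $M\ssm K_{i-1}$;
\item every orbit segment of $\phi_0$ of duration $1$ meets $K_N$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first recall two standard facts about a finite depth leaf $L$. Its plaques are isolated in $\ol L$. Otherwise $L$ is meager in $\ol L$, so by Baire's theorem another leaf is dense in $\ol L$, and each of the two leaves has smaller depth than the other. Thus $Z=\ol L\ssm L$ is closed and $L$ is properly embedded in $M\ssm Z$.

Next, $\ol L$ consists of finitely many leaves. Indeed, $Z$ is the frontier of the component of $M\ssm Z$ containing $L$. A connected open saturated set has finitely many border leaves, and their union is dense in its frontier (\cite{Dip78}, \cite[Section 5.2]{CC00}). So $Z$ is the union of the closures of finitely many leaves of smaller depth, and induction applies.

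Crossing a given leaf is an open condition on orbit segments, so by compactness finitely many leaves suffice for (2). Add the leaves in their closures, and list them all in order of nondecreasing depth.
\end{proof}

An \emph{$i$--piece} is the closure of a component of $\wt M\ssm\wt K_i$, where $\wt K_i$ is the preimage of $K_i$. The only $0$--piece is $\wt M$. Because leaves separate, a transversal meets each component in an interval. Hence a piece $Y$ is a submanifold bounded by leaves, and $\Omega_Y$ is open and connected. Call a boundary leaf \emph{lower} or \emph{upper} according as $Y$ lies above or below it. An orbit enters $Y$ at most once, so \emph{distinct lower boundary leaves have disjoint shadows}. The same holds for upper ones.

\begin{lemma}[Products]\label{lem:products}
Let $Y$ be an $N$--piece. For any flow $\phi$, all leaves in $Y$ have the same shadow. Moreover, $\uc^\phi_Y$ does not depend on $\phi$.
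\end{lemma}

\begin{proof}
The orbits of $\phi_0$ cross $Y$ in time at most $1$. As $Y$ is connected, it has a single lower boundary leaf $\lambda$ and a single upper boundary leaf $\lambda'$, and all of its other leaves separate these two.

Now take shadows with respect to $\phi$. By transitivity, the orbits whose backward halves are dense in $M$ form a dense subset of $\orb$. If such an orbit meets $Y$, it must have entered through $\lambda$. So $\Omega_\lambda$ is dense in the open set $\Omega_Y$. By Theorem~\ref{th:shadow}, $\Omega_\lambda$ is the interior of its closure in $\orb$, and hence $\Omega_\lambda=\Omega_Y$. Likewise $\Omega_{\lambda'}=\Omega_Y$. Thus every $\phi$--orbit meeting $Y$ runs from $\lambda$ to $\lambda'$, which proves the first statement. It also shows that every forward $\phi$--orbit in $M$ crosses $K_N$. By compactness, the time needed to cross $Y$ is bounded.

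For a leaf $\nu\subset Y$, let $h_\nu$ and $h^\phi_\nu$ be the homeomorphisms $\lambda\to\nu$ given by flowing along $\phi_0$ and $\phi$, respectively. A path in a leaf with bounded diameter in $\wt M$ has bounded diameter in that leaf: it is covered by boundedly many foliation boxes, each meeting the leaf in at most one plaque. Since $h_\nu^{\pm1}$ move points a bounded distance, it follows that $h_\nu$ is a quasi-isometry. It also follows that $h_\nu^\phi$ is a bounded distance from $h_\nu$ in $\nu$, because the $\phi$--segment from $y$ to $h^\phi_\nu(y)$ projects along $\phi_0$ to such a path from $h_\nu(y)$ to $h^\phi_\nu(y)$.

Let $\del h_\nu\colon\del\lambda\to\del\nu$ be the boundary extension of $h_\nu$. Theorem~\ref{th:LMT}(3) now gives $\pi^\phi_\nu=\del h_\nu\circ\pi^\phi_\lambda$ on $B_\lambda=B_\nu$, and hence on all of $\del\orb$. So $\uc^\phi_Y$ consists of the sections $\nu\mapsto\del h_\nu(z)$ for $z\in\del\lambda$. This description does not involve $\phi$.
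\end{proof}

\subsection{Collapsed arcs and finiteness of gaps}
In this subsection the flow $\phi$ is again fixed.

\begin{lemma}[Common value]\label{lem:common}
Let $A$ be a connected union of leaves, and let $I$ be an arc on which $\pi_A$ is constant. If $\lambda,\lambda'\subset A$ and $I$ meets both $B_\lambda$ and $B_{\lambda'}$, then $e_\lambda(I)=e_{\lambda'}(I)$.
\end{lemma}

\begin{proof}
For a leaf $\nu\subset A$, the set $e_\nu(I)$ is a single point $\zeta(\nu)$, determined by $\Omega_\nu$. There are countably many $N$--pieces and countably many leaves in $\wt K_N$. So by Lemma~\ref{lem:products}, the function $\zeta$ takes countably many values.

We claim that $\zeta$ is continuous at $\nu$ whenever there is a point $x\in I\cap B_\nu$. Let $U$ be a connected neighborhood of $x$ in $\ol\orb$ on which $e^+$ and $e^-$ are within $\varepsilon$ of $e(x)=\zeta(\nu)$. It meets $\Omega_\nu$, and hence meets $\Omega_\mu$ for all $\mu\subset A$ near $\nu$. If $x\in B_\mu$, then $\zeta(\mu)=e(x)$. Otherwise $x$ lies in a complementary arc $W$ of $\mu$. Then $U$ meets the closure of $l_W$, on which one of $e^\pm$ is identically $\zeta(\mu)$. In both cases $\zeta(\mu)$ is within $\varepsilon$ of $\zeta(\nu)$, proving the claim.

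The broken path from $\lambda$ to $\lambda'$ lies in $A$, and by Lemma~\ref{lem:sides} the claim applies to each of its leaves. On each interval of the path, $\zeta$ is continuous with countable image, so it is constant. At a break between nonseparated leaves $\nu$ and $\nu'$, the connected set $A$ contains leaves converging to $\nu$ from the side containing $\nu'$. These also converge to $\nu'$, so $\zeta(\nu)=\zeta(\nu')$.
\end{proof}

Fix $1\le i\le N$. A \emph{gap} is a triple $(Y,\lambda,z)$, where $Y$ is an $i$--piece, $\lambda$ is a boundary leaf of $Y$, and $z\in\del\lambda$ is the value at $\lambda$ of more than one section in $\uc^\phi_Y$. Equivalently, $\pi_Y$ is not constant on $\pi_\lambda^{-1}(z)$.

\begin{lemma}[Gap finiteness]\label{lem:gaps}
There are finitely many $G$--orbits of gaps, and each gap has infinite cyclic stabilizer.
\end{lemma}

\begin{proof}
We treat lower boundary leaves; for upper ones, reverse time. Consider triples $(Y,\lambda,W)$, where $Y$ is an $i$--piece, $\lambda$ is a lower boundary leaf of $Y$, and $W$ is a complementary arc of $\lambda$. With $r$ as in \eqref{eq:r} and $\eta$ as in Lemma~\ref{lem:magnify}, call such a triple \emph{large} if
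\begin{itemize}
\item $Y$ contains a ball of radius $r$ centered in $D$, and
\item the endpoints of $W$ and some third point of $B_\lambda$ cut $\del\orb$ into three arcs of length at least $\eta$.
\end{itemize}

\emph{There are finitely many large triples.} The $i$--pieces have disjoint interiors, so there are finitely many choices of $Y$. Two lower boundary leaves $\lambda,\lambda'$ of $Y$ have disjoint connected shadows, so $B_{\lambda'}$ lies in the closure of one complementary arc of $\lambda$. The convex hulls of $B_\lambda$ and $B_{\lambda'}$ in the Euclidean unit disk therefore have disjoint interiors. For a large triple the hull contains a triangle of definite area, so there are finitely many choices of $\lambda$. Finally, $\lambda$ has finitely many complementary arcs of length at least $\eta$.

\smallskip
\emph{Every gap can be magnified to a large triple.} Let $(Y,\lambda,z)$ be a gap with $\lambda$ lower, and put $J=\pi_\lambda^{-1}(z)$. The arc $J$ is a finite union of closures of complementary arcs of $\lambda$. On one of these arcs, say $W$, the map $\pi_\mu$ is nonconstant for some $\mu\subset Y$. Then $B_\mu$ meets $W$. So the connected set $\Omega_Y$ has points on both sides of $l_W$, and it contains a point $p\in l_W$.

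The orbit $p$ meets $Y$, so it lies above $\lambda$. Hence $l_W$ is unstable, and $e$ maps both endpoints of $W$ to $\zeta=e^-(p)$. The shadows of the lower boundary leaves of $Y$ are open and disjoint, and $p$ is in the frontier of one of them, so it belongs to none. Thus the orbit $p$ stays in $Y$ in backward time. Choose points $q_n\to\zeta$ on it, and $g_n\in G$ with $g_nq_n\in D$. By \eqref{eq:r}, the piece $g_nY$ contains the $r$--ball about $g_nq_n$ for large $n$.

The endpoints of $W$ and any third point of $B_\lambda$ cut $\del\orb$ into three closed arcs, each containing a point of $e^{-1}(\zeta)$. By Lemma~\ref{lem:magnify}, the triple $g_n(Y,\lambda,W)$ is large for all large $n$.

\smallskip
Since $W$ determines $z$, there are finitely many orbits of gaps. Infinitely many distinct $g_n$ take $(Y,\lambda,W)$ to the same large triple, so the gap has infinite stabilizer. This stabilizer fixes the point $e_\lambda(J)\in S^2_\infty$, and so it is cyclic.
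\end{proof}

\section{Gluing circles and transverse finiteness}

Write $\phi\sim_i\psi$ if $\uc^\phi_Y=\uc^\psi_Y$ for every $i$--piece $Y$. We will show that each $\sim_i$--class meets only finitely many $\sim_{i-1}$--classes. In the next two subsections, fix $1\le i\le N$ and a $\sim_i$--class $\Phi$. The flows in $\Phi$ share a circle $\uc_Y$ for each $i$--piece $Y$, so they have the same gaps.

\subsection{Staircases}
A \emph{couple} is a pair of gaps $a=(Y,\lambda,z)$ and $a'=(Y',\lambda',z')$ such that $Y$ and $Y'$ lie on opposite sides of $\lambda$, and some nontrivial element of $G$ fixes both $a$ and $a'$. The set of couples depends only on $\Phi$. For $\phi\in\Phi$, the \emph{staircase} of the couple is
\[
\Sigma^\phi(a,a')=\bigl\{\,(\pi^\phi_Y(x),\pi^\phi_{Y'}(x)) \;:\; \pi^\phi_\lambda(x)=z\,\bigr\}\subset\uc_Y\times\uc_{Y'}.
\]

\begin{lemma}[Staircase finiteness]\label{lem:stairs}
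As $\phi$ ranges over $\Phi$, only finitely many functions $\Sigma^\phi$ on the set of couples occur.
\end{lemma}

\begin{proof}
Suppose that $(a,a')$ and $(a,ka')$ are couples, where $k\in G$. Then the cyclic groups $\stab(a)$, $\stab(a')$ and $k\stab(a')k^{-1}$ have the same axis in $\HH^3$. So $k$ lies in the stabilizer of this axis, which contains $\stab(a')$ with finite index. Thus $a$ is coupled to only finitely many gaps in each orbit. By Lemma~\ref{lem:gaps}, there are finitely many orbits of couples. Since $\Sigma^\phi$ is equivariant, it remains to show that a single couple $(a,a')$ has finitely many possible staircases.

Let $g\ne1$ fix $a$ and $a'$, and let $F\subset\uc_Y$ and $F'\subset\uc_{Y'}$ be its fixed sets. These do not depend on $\phi$. The fiber of $\pi_Y$ over a point of $F$ is a $g$--invariant point or closed arc, so it contains a fixed point of $g$. Hence $F$ is finite by Lemma~\ref{lem:magnify}, and so is $F'$.

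The element $g$ preserves the oriented arc $J=\pi_\lambda^{-1}(z)$, so it fixes each point of the finite set $J\cap B_\lambda$. These points include the endpoints of $J$, and they map into $F\times F'$. Between two consecutive ones, $\pi_Y$ or $\pi_{Y'}$ is constant by Lemma~\ref{lem:sides}. Therefore $\Sigma^\phi(a,a')$ is a subgraph of the finite grid
\[
(F\times\uc_{Y'})\cup(\uc_Y\times F')
\]
with vertex set $F\times F'$, and there are finitely many such subgraphs.
\end{proof}

\subsection{From staircases to circles}

\begin{proposition}[Gluing]\label{prop:glue}
Let $\phi,\psi\in\Phi$. If $\Sigma^\phi=\Sigma^\psi$, or if $\phi$ has no perfect fits, then $\phi\sim_{i-1}\psi$.
\end{proposition}

\begin{proof}
Let $X$ be an $(i-1)$--piece. By Lemma~\ref{lem:cut}(1), the lifts of $L_i$ are locally finite in the interior of $X$. Each of them separates, so the $i$--pieces in $X$ are the vertices of a tree whose edges are these lifts. We claim that $\uc^\phi_A=\uc^\psi_A$ whenever $A$ is the union of the pieces in a finite subtree.

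The claim implies the proposition. Indeed, given $x\in\del\orb^\phi$, it shows that the compact sets $\{y\in\del\orb^\psi:\pi^\psi_A(y)=\pi^\phi_A(x)\}$ have the finite intersection property. For $y$ in their intersection, the sections $\pi^\psi_X(y)$ and $\pi^\phi_X(x)$ agree over the interior of $X$, and hence over all of $X$ by continuity. So $\uc^\phi_X\subset\uc^\psi_X$, and the reverse inclusion follows in the same way.

We prove the claim by induction on the number of pieces in $A$. For one piece it is the hypothesis $\phi\sim_i\psi$. Otherwise choose two pieces $Y,Y'$ of valence one in the subtree, attached to the rest along leaves $\lambda,\lambda'$. Let $A_0$ be the union of the other pieces, or the single leaf $\lambda=\lambda'$ if there are no others. By induction the two flows have the same circles $\uc_{A_0\cup Y}$ and $\uc_{A_0\cup Y'}$, and therefore the same $\uc_{A_0}$.

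Fix $s\in\uc_{A_0}$. For either flow, let $I=\pi_{A_0}^{-1}(s)$, which is a point or a closed arc, and set
\[
P=\pi_Y(I),\qquad P'=\pi_{Y'}(I),\qquad E=(\pi_Y,\pi_{Y'})(I)\subset P\times P'.
\]
These sets record the extensions of $s$ to elements of $\uc_{A_0\cup Y}$, $\uc_{A_0\cup Y'}$ and $\uc_A$, respectively. So $P$ and $P'$ are the same for both flows, and we must show that $E$ is too. If $P$ or $P'$ is a point, then $E=P\times P'$ and we are done.

Assume that neither is a point. This cannot happen if $\phi$ has no perfect fits. For then no two complementary arcs of $\lambda$ share an endpoint, so an arc collapsed by $\pi^\phi_\lambda$ lies in the closure of just one of them, where $\pi^\phi_Y$ or $\pi^\phi_{Y'}$ is constant by Lemma~\ref{lem:sides}. So we are in the case $\Sigma^\phi=\Sigma^\psi$.

The triples $a=(Y,\lambda,s(\lambda))$ and $a'=(Y',\lambda',s(\lambda'))$ are gaps. To see that they form a couple, work with either flow. There are leaves $\mu\subset Y$ and $\mu'\subset Y'$ for which $\pi_\mu$ and $\pi_{\mu'}$ are nonconstant on $I$. So $I$ meets $B_\mu$ and $B_{\mu'}$, and neither $\mu$ nor $\mu'$ lies in $A_0$. Both $\lambda$ and $\lambda'$ separate $\mu$ from $\mu'$, so $I$ meets $B_\lambda$ and $B_{\lambda'}$ by Lemma~\ref{lem:sides}. Lemma~\ref{lem:common}, applied to $A_0$, gives $e_\lambda(I)=e_{\lambda'}(I)$. This point of $S^2_\infty$ is fixed by both $\stab(a)$ and $\stab(a')$. They are thus infinite subgroups of one cyclic group, and so intersect nontrivially. Hence $(a,a')$ is a couple.

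Now consider
\[
R=\Sigma^\phi(a,a')\cap(P\times P')=\Sigma^\psi(a,a')\cap(P\times P').
\]
For either flow, $E\subset R$. If $x\notin I$ and $\pi_Y(x)\in P$, then the fiber of $\pi_Y$ through $x$ meets $I$. Being connected, it contains an endpoint of $I$. The same applies to $Y'$, so $R\ssm E$ lies in the finite set $\pi_Y(\del I)\times\pi_{Y'}(\del I)$. Since $E$ is compact and connected and has more than one point, it is exactly the set of nonisolated points of $R$. So $E$ is the same for both flows.
\end{proof}

\subsection{Proofs of Theorems~\ref{th:main} and~\ref{th:npf}}
By Lemma~\ref{lem:products}, there is a single $\sim_N$--class. By Lemma~\ref{lem:stairs} and Proposition~\ref{prop:glue}, each $\sim_i$--class meets finitely many $\sim_{i-1}$--classes. So there are finitely many $\sim_0$--classes. If $\phi$ has no perfect fits, then $N$ applications of Proposition~\ref{prop:glue} give $\phi\sim_0\psi$ for every flow $\psi$, and there is only one class.

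It remains to see that the $\sim_0$--class of a flow, which is given by the set $\uc^\phi_{\wt M}$, determines the underlying pseudo-Anosov flow. The interiors of the fibers of $\pi_{\wt M}$ form an open invariant proper subset of $\del\orb$, which is empty by minimality. By Lemma~\ref{lem:fibers}, the map $\pi_{\wt M}\colon\del\orb\to\uc^\phi_{\wt M}$ is therefore an equivariant homeomorphism. So if $\phi\sim_0\psi$, then the actions of $G$ on $\del\orb^\phi$ and $\del\orb^\psi$ are conjugate. By Theorem~\ref{th:BFM}, the underlying pseudo-Anosov flows are orbit equivalent. \qed

\end{document}
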